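\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\mR{\mathbb{R}}
\def\mZ{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\ce{\coloneqq}
\def\tw{\tilde{\omega}}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\FRAC}{FRAC}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title[Weak Cliques and Maximum $\LS_+$-Rank]{Weak Cliques and Stable Set Polytopes of Maximum Rank for the Lov\'asz--Schrijver SDP Operator}
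\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\ell$-minimal graphs, the graphs on $3\ell$ vertices whose stable set polytope has the largest possible rank, $\ell$, for the Lov\'asz--Schrijver operator $\LS_+$. Au and Tun\c{c}el obtained such graphs from a rank lower bound for a subclass of the stretched cliques. We extend their bound to all stretched cliques, with a new parameter in place of the clique number, and we prove a converse. This characterizes the $K_4$-free $\ell$-minimal stretched cliques that avoid one exceptional configuration, and we show that the exception is necessary. Without excluding that configuration, we prove that the number of $K_4$-free $\ell$-minimal stretched cliques is $50^{(1/6+o(1))\ell^2}$ and that their largest edge density tends to $1/5$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

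Lift-and-project methods turn a relaxation of a $0,1$ integer program into a sequence of tighter relaxations which ends at the integer hull. The length of the sequence measures how hard the program is for the method. We are concerned with the instances of the stable set problem that are hardest for the semidefinite operator of Lov\'asz and Schrijver~\cite{LS91}.

For a convex set $P\subseteq[0,1]^V$, let $\cone(P)\ce\set{(\lambda,\lambda x):\lambda\ge0,\ x\in P}$, where the new coordinate has index $0$. Let $e_v$ denote a unit vector. Define
\begin{align*}
\widehat{\LS}_+(P)&\ce\set{Y\succeq0: Ye_0=\diag(Y),\ Ye_v,Y(e_0-e_v)\in\cone(P)\ \forall v\in V},\\
\LS_+(P)&\ce\set{x:(1,x)=Ye_0\text{ for some }Y\in\widehat{\LS}_+(P)}.
\end{align*}
For a graph $G$, let $\FRAC(G)$ consist of the $x\in[0,1]^{V(G)}$ with $x_u+x_v\le1$ for every edge $uv$, and let $\STAB(G)$ be its integer hull. We write $\LS_+^k(G)$ for the result of applying $\LS_+$ to $\FRAC(G)$ $k$ times. The \emph{$\LS_+$-rank} $r_+(G)$ is the least $k$ with $\LS_+^k(G)=\STAB(G)$. The $\LS_+$-rank of a valid inequality of $\STAB(G)$ is the least $k$ for which it holds on $\LS_+^k(G)$.

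\begin{theorem}[Lipt\'ak and Tun\c{c}el~\cite{LT03}]\label{thmLT}
Every graph $G$ satisfies $r_+(G)\le\lfloor|V(G)|/3\rfloor$.
\end{theorem}

A graph with $3\ell$ vertices and $\LS_+$-rank $\ell$ is called \emph{$\ell$-minimal}. Lipt\'ak and Tun\c{c}el found one for $\ell=2$ and conjectured that they exist for all $\ell$. Examples followed for $\ell=3$~\cite{EMN06} and $\ell=4$~\cite{AT24}, and Au and Tun\c{c}el~\cite{AT25} then proved the conjecture using \emph{stretched cliques}.

A graph belongs to their class $\K_{n,d}$ if its vertex set is partitioned into sets $V_i$, $i\in[n]\ce\set{1,\ldots,n}$, as follows. For $d$ \emph{stretched} indices, $V_i$ induces a path whose middle vertex $h_i$ is a \emph{hub} and whose two ends are \emph{wings}. Each other $V_i$ is a single \emph{unstretched} vertex, which we identify with its index. Hubs have degree two in the graph, and every two sets $V_i,V_j$ are joined by at least one edge. The subclass $\hat\K_{n,d}$ requires exactly one edge whenever $i$ and $j$ are both stretched. Each $G\in\K_{n,d}$ has stability number $d+1$, and $\sum_vx_v\le d+1$ is its \emph{rank inequality}. Let $\omega(G)$ denote the clique number.

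\begin{theorem}[Au and Tun\c{c}el~\cite{AT25}]\label{thmAT}
If $n\ge3$ and $G\in\hat\K_{n,d}$, then the rank inequality of $G$ has $\LS_+$-rank at least $n-\max\set{3,\omega(G)}+1$. In particular, every $G\in\hat\K_{\ell+2,\ell-1}$ with $\omega(G)\le3$ is $\ell$-minimal.
\end{theorem}

Outside $\hat\K_{\ell+2,\ell-1}$, the known examples are confined to small $\ell$. Of the $25$ graphs in $\K_{5,2}\setminus\hat\K_{5,2}$ with $\omega\le3$, computations in~\cite{AT25} indicate that the rank inequality has $\LS_+$-rank $3$ for $18$ and smaller rank for the other seven. A later computer search~\cite{AT26} certified $49$ graphs that are $3$-minimal and $4107$ that are $4$-minimal, not all of them stretched cliques. A combinatorial characterization of $\ell$-minimal graphs is posed as an open problem in~\cite{AT25}.

We show that the following relaxation of a clique accounts for the behaviour of general stretched cliques. A vertex of $V_i$ \emph{sees} an index $j\ne i$ if it has a neighbor in $V_j$. An index $i\in J\subseteq[n]$ is \emph{covered in $J$} if some vertex of $V_i$ sees every index in $J\setminus\set i$. We call $J$ a \emph{weak clique} if all its indices are covered in $J$, and we let $\tw(G)$ be the largest size of a weak clique.

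\begin{theorem}\label{thmLower}
If $n\ge3$ and $G\in\K_{n,d}$, then the rank inequality of $G$ has $\LS_+$-rank at least $n-\max\set{3,\tw(G)}+1$.
\end{theorem}

Since $\tw=\omega$ on $\hat\K_{n,d}$ (Lemma~\ref{lemOmega}), this contains Theorem~\ref{thmAT}. To state the converse, call a set of four stretched indices a \emph{square} if they can be numbered $1,2,3,4$, and their wings named $p_i,q_i$, so that the edges among these eight wings are
\begin{itemize}
\item $p_1p_2$ and $p_3p_4$;
\item $p_iq_j$ and $q_ip_j$ for all $i\in\set{1,2}$ and $j\in\set{3,4}$;
\item possibly some edges $q_iq_j$ with $i\in\set{1,2}$ and $j\in\set{3,4}$.
\end{itemize}

\begin{theorem}\label{thmChar}
Let $\ell\ge1$ and $G\in\K_{\ell+2,\ell-1}$. Consider the statements:
\begin{itemize}
\item[(a)] $\tw(G)\le3$;
\item[(b)] the rank inequality of $G$ has $\LS_+$-rank $\ell$;
\item[(c)] $G$ is $\ell$-minimal and $\omega(G)\le3$;
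\item[(d)] every weak clique of size four in $G$ is a square.
\end{itemize}
Then $(a)\Rightarrow(b)\Leftrightarrow(c)\Rightarrow(d)$. In particular, all four are equivalent if $G$ has no square. When $(c)$ holds, the rank inequality gives the only facet of $\STAB(G)$ of $\LS_+$-rank $\ell$.
\end{theorem}

Squares cannot occur for $\ell\le4$. One would like (a) and (c) to be equivalent for all $\ell$, but Proposition~\ref{propSquare} gives a counterexample with $\ell=5$. Nevertheless, the two directions of Theorem~\ref{thmChar} are close enough to give sharp asymptotics. Let $\M_\ell$ be the set of $K_4$-free $\ell$-minimal graphs in $\K_{\ell+2,\ell-1}$, up to isomorphism.

\begin{theorem}\label{thmCount}
As $\ell\to\infty$,
\[
|\M_\ell|=50^{(1/6+o(1))\ell^2}
\qquad\text{and}\qquad
\max_{G\in\M_\ell}\frac{|E(G)|}{\binom{3\ell}{2}}=\frac15+o(1).
\]
\end{theorem}

For comparison, the lower bounds given in~\cite{AT25} for the number of $\ell$-minimal graphs and for their largest edge density are $2^{\ell-1}$ and $1/9+o(1)$. We also reduce the order of the vertex-transitive graphs of $\LS_+$-rank at least $\ell$ found there from $4\ell+12$ to $4\ell+8$ when $\ell$ is even (Proposition~\ref{propVT}).

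\subsection{Proof strategy and a roadmap}

For the lower bound we use the witness of~\cite{AT25}, which perturbs the sum of all maximum stable sets by a negative multiple of the set of hubs. The induction in~\cite{AT25} needs the rank inequality to induce a facet, and the class $\hat\K_{n,d}$ serves to restore this property at each step. We use a different certificate matrix. It is positive semidefinite as soon as one index is not covered, so no facet is needed.

The converse has two parts. First, a weak clique of size four that is not a square saves one round of $\LS_+$ for the rank inequality. Second, in the $K_4$-free case, every other facet has $\LS_+$-rank less than $\ell$.

Section~\ref{sec2} contains the combinatorial lemmas and Section~\ref{sec3} the rank bounds. Section~\ref{sec4} proves Theorems~\ref{thmChar} and~\ref{thmCount} and gives the constructions. Section~\ref{sec5} states what remains open.

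\section{Stretched cliques and their weak cliques}\label{sec2}

Let $G\in\K_{n,d}$. For a stable set $S$, write $\hat S\ce(1,\chi_S)$. We identify an affine function $g$ on $\mR^{V(G)}$ with its coefficient vector in $\mR^{\set0\cup V(G)}$, and write $g(S)\ce g^\top\hat S$. In formulas, the name of a vertex also denotes its coordinate function. We call $g$ \emph{valid} if $g\ge0$ on $\STAB(G)$, and a \emph{facet} if this inequality induces a facet. Every facet is a multiple of a coordinate function or has the form $\beta-w^\top x$ with $w\ge0$.

Let $Z$ be the set of hubs. For $J\subseteq[n]$, let $G_J$ be the stretched clique induced by $\bigcup_{i\in J}V_i$, and put
\[
t_i\ce\sum_{v\in V_i}x_v-|V_i\cap Z|,\qquad s_J\ce1-\sum_{i\in J}t_i,\qquad s\ce s_{[n]}.
\]
Then $s_J\ge0$ is the rank inequality of $G_J$. A stable set $S$ has $t_i(S)\le1$, with equality exactly when $V_i\setminus Z\subseteq S$, and equality holds for at most one $i$. Each symmetric difference $B_i\ce Z\mathbin{\triangle}V_i$ is a maximum stable set, while $s(Z)=1$.

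Given a weak clique $J$ with $|J|\ge2$, a \emph{representative} of $i\in J$ is a vertex $p_i\in V_i$ that sees the rest of $J$. If $i$ is stretched, we call its other wing $q_i$. Since $p_j$ sees $i$,
\begin{equation}\label{eqRep}
p_ip_j\notin E(G)\quad\Longrightarrow\quad i\text{ is stretched and }q_ip_j\in E(G)
\end{equation}
for distinct $i,j\in J$. Call a pair of indices $i,j$ \emph{double} if there are two disjoint edges between $V_i$ and $V_j$.

\begin{lemma}\label{lemOmega}
If $n\ge2$, then $\omega(G)\le\tw(G)$. Equality holds if $G$ has no double pair, and in particular if $G\in\hat\K_{n,d}$.
\end{lemma}

\begin{proof}
Any two indices form a weak clique. A clique of size at least three meets each $V_i$ at most once, and its indices form a weak clique. If there is no double pair, then~\eqref{eqRep}, applied to $(i,j)$ and to $(j,i)$, shows that the representatives of a weak clique are pairwise adjacent.
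\end{proof}

Let $L(G)$ be the linear span of the vectors $\hat S$ over all maximum stable sets $S$. The next lemma is the reason that weak cliques matter.

\begin{lemma}\label{lemSpan}
If $i$ is not covered in $[n]$, then $i$ is stretched and $\hat Z+e_{h_i}\in L(G)$. Hence, if $S$ is obtained from $Z$ by removing the hubs of $m$ such indices, then $\hat S\equiv(m+1)\hat Z\pmod{L(G)}$.
\end{lemma}

\begin{proof}
An unstretched vertex sees every other index, so $i$ is stretched. Let $a,b$ be its wings. There is an index $j\ne i$ that $a$ does not see. Both $B_j$ and $(B_j\setminus\set{h_i})\cup\set a$ are maximum stable sets, so $e_a-e_{h_i}\in L(G)$. Likewise $e_b-e_{h_i}\in L(G)$. Subtracting these two vectors from $\hat B_i=\hat Z+e_a+e_b-e_{h_i}$ proves the claim.
\end{proof}

Now suppose that $G\in\K_{\ell+2,\ell-1}$. Let $U=\set{u_1,u_2,u_3}$ be its set of unstretched vertices, and define
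\[
y\ce\chi_Z+\tfrac12\chi_U.
\]
Note that $s_J(y)=-\frac12$ whenever $J\supseteq U$.

\begin{lemma}\label{lemFacets}
Let $G\in\K_{\ell+2,\ell-1}$ with $\omega(G)\le3$. Every facet $g$ with $g(y)<0$ is a positive multiple of $s_J$ for some $J\supseteq U$.
\end{lemma}

\begin{proof}
Write $g=\beta-w^\top x$ with $w\ge0$. Let $J$ consist of $U$ and the stretched indices $i$ with $w_{h_i}>0$. It suffices to show that every stable set $S$ with $g(S)=0$ has $s_J(S)=0$.

Such a set meets $V_i$ for every stretched $i\in J$, since otherwise we could add $h_i$ to it. Suppose that $s_J(S)>0$. Then $S$ avoids $U$ and has exactly one vertex in $V_i$ for every stretched $i\in J$. No wing is adjacent to all of $U$, so we can partition the wings in $S$ into $S_1,S_2,S_3$ such that $u_k$ has no neighbor in $S_k$. The sets
\[
R_k\ce S_k\cup\set{u_k}\cup\set{h_i\in Z:S_k\cap V_i=\emptyset},\qquad k\in[3],
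\]
are stable. The vectors $\chi_{R_1}+\chi_{R_2}+\chi_{R_3}$ and $\chi_S+2y$ agree except possibly at hubs of weight zero. Thus $0\le\sum_kg(R_k)=g(S)+2g(y)<0$, a contradiction.
\end{proof}

\section{Rank bounds for $\LS_+$-relaxations}\label{sec3}

Write $r_+(g)$ for the $\LS_+$-rank of $g\ge0$. Let $G\ominus v$ be the graph obtained from $G$ by deleting $v$ and its neighbors. We use three standard facts; see~\cite{LS91,GT01,LT03}.
\begin{itemize}
\item[(F1)] After the fixed coordinates are dropped, the faces $x_v=0$ and $x_v=1$ of $\LS_+^k(G)$ are $\LS_+^k(G-v)$ and $\LS_+^k(G\ominus v)$. The projection of $\LS_+^k(G)$ onto the vertices of an induced subgraph $H$ is $\LS_+^k(H)$.
\item[(F2)] If, for some $v$, an inequality holds on both faces $x_v=0$ and $x_v=1$ of $\LS_+^k(G)$, then it holds on $\LS_+^{k+1}(G)$.
\item[(F3)] If $w\ge0$, $\beta\ge0$, and $w^\top x\le\beta$ holds on the face $x_v=1$ of $\LS_+^k(G)$ for every $v$, then it holds on $\LS_+^{k+1}(G)$.
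\end{itemize}

\subsection{The lower bound}

Define the convex cone
\[
\T_k(G)\ce\cone(\LS_+^k(G))+L(G).
\]
The function $s$ vanishes on $L(G)$. So if some $z\in\T_k(G)$ has $s^\top z<0$, then $r_+(s)>k$.

Let $Y_G\ce\sum_S\hat S\hat S^\top$, summed over the maximum stable sets. Then $z\in\T_k(G)$ if and only if $z+MY_Ge_0\in\cone(\LS_+^k(G))$ for all large $M$. Also, $Y_G$ is positive semidefinite with kernel $L(G)^\perp$. If a symmetric matrix $Y'$ satisfies
\begin{equation}\label{eqPSD}
g^\top Y'g>0\quad\text{or}\quad Y'g=0\qquad\text{for every }g\in L(G)^\perp,
\end{equation}
then $MY_G+Y'\succeq0$ for all large $M$. Indeed, after the common kernel of $Y_G$ and $Y'$ is factored out, $Y'$ is positive definite on the kernel of $Y_G$, and the claim follows by taking a Schur complement.

\begin{lemma}\label{lemLift}
Let $G\in\K_{n,d}$ with $n\ge2$. Let $\mu$ be a real function on the stable sets of $G$, with $\mu(Z)<0$ and $\mu(S)\ge0$ for $S\ne Z$. Suppose that
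\begin{itemize}
\item[(i)] for every $i\in[n]$, the vector
\[
z^{(i)}\ce\sum_{S:\,S\cap V_i=Z\cap V_i}\mu(S)\,\widehat{S\setminus V_i}
\]
belongs to $\T_k(G-V_i)$;
\item[(ii)] every $g\in L(G)^\perp$ either satisfies $\sum_S\mu(S)g(S)^2>0$ or vanishes on the support of $\mu$.
\end{itemize}
Then $\sum_S\mu(S)\hat S\in\T_{k+1}(G)$. Moreover, \textup{(i)} holds for each $i$ such that $-\widehat{Z\setminus V_i}\in\T_k(G-V_i)$.
\end{lemma}

\begin{proof}
Let $Y\ce MY_G+\sum_S\mu(S)\hat S\hat S^\top$ with $M$ large. Then $Ye_0=\diag(Y)$, and $Y\succeq0$ by (ii) and~\eqref{eqPSD}. Write $Y=\sum_S\nu(S)\hat S\hat S^\top$, where $\nu$ is obtained by adding $M$ to $\mu$ on each maximum stable set. Only $\nu(Z)$ is negative.

Let $v\in V_i$. The vectors $Ye_v$ and $Y(e_0-e_v)$ are the sums of $\nu(S)\hat S$ over the sets that do and do not contain $v$, respectively. The sum that omits $Z$ lies in $\cone(\STAB(G))$. The other sum includes all $S$ with $S\cap V_i=Z\cap V_i$. These terms add up to the vector $z^{(i)}+MY_{G-V_i}e_0$, placed in the face $x_{h_i}=1$ if $i$ is stretched and in the face $x_i=0$ otherwise. By (i) and (F1), this vector lies in $\cone(\LS_+^k(G))$. The remaining terms lie in $\cone(\STAB(G))$. Hence $Ye_0\in\cone(\LS_+^{k+1}(G))$, as required.

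The last assertion holds because $\T_k(G-V_i)$ is a convex cone containing the vectors of all stable sets of $G-V_i$.
\end{proof}

\begin{proposition}\label{propZ}
Let $G\in\K_{n,d}$ and $\max\set{3,\tw(G)}\le k\le n$. Then $-\hat Z\in\T_{n-k}(G)$.
\end{proposition}

\begin{proof}
Fix $k$ and use induction on $n$. For $n=k$, we check that $M\sum_i\hat B_i-\hat Z\in\cone(\FRAC(G))$ for large $M$. Every vertex lies in some $B_i$, which gives nonnegativity. The inequality of an edge at a hub is tight at $Z$. The inequality of an edge between $V_i$ and $V_j$ is slack at $B_m$ for any third index $m$.

Let $n>k$. Then $[n]$ is not a weak clique, so some index $j$ is not covered in $[n]$. Put $\mu(Z)\ce-3$ and $\mu(Z\setminus\set{h_j})\ce1$, and let $\mu$ be zero elsewhere. Since $\tw(G-V_i)\le k$ for every $i$, the inductive hypothesis gives condition (i) of Lemma~\ref{lemLift}. For $g\in L(G)^\perp$, Lemma~\ref{lemSpan} gives $g(Z\setminus\set{h_j})=2g(Z)$. Thus $\sum_S\mu(S)g(S)^2=g(Z)^2$, and (ii) holds. Finally, $\sum_S\mu(S)\hat S\equiv-\hat Z\pmod{L(G)}$, so Lemma~\ref{lemLift} completes the induction.
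\end{proof}

Since $s(Z)=1$, Theorem~\ref{thmLower} follows.

\subsection{Upper bounds for the rank inequality}

We first check that each additional index costs at most one round, in the two situations that we need.

\begin{lemma}\label{lemBranch}
Let $G\in\K_{n,d}$.
\begin{itemize}
\item[(i)] $r_+(s)\le\max\set{0,n-2}$.
\item[(ii)] Let $K\subseteq[n]$ with $|K|=4$, and let $\eta$ be an affine function that is nonnegative on $\FRAC(G_K)$. If $r_+(s_K+\eta)\le1$, then $r_+(s+\eta)\le n-3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a\in V_i\setminus Z$, and suppose that $a$ sees $m$ indices. On the face $x_a=0$ of $\FRAC(G)$ we have $t_i\le0$, and so $s\ge s_{[n]\setminus\set i}$. On the face $x_a=1$ we have $t_j\le0$ for each $j$ seen by $a$. If $a$ is unstretched, this gives $s\ge0$ on that face. Otherwise, let $b$ be the other wing of $i$. The vertex $b$ and the sets $V_j$, for $j\ne i$ not seen by $a$, induce a stretched clique with $n-m$ indices. On the face $x_a=1$, its rank inequality implies $s\ge0$.

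If $n\le2$, then $G$ is bipartite and $r_+(s)=0$. For larger $n$, choose $a$ with $m\ge1$. Then (i) follows by induction from (F1) and (F2).

For (ii), use induction starting at $n=4$. If $n\ge5$, take $i\notin K$ and choose $a\in V_i$ with $m\ge2$. Then $s+\eta\ge0$ holds on the face $x_a=0$ of $\LS_+^{n-4}(G)$ by the inductive hypothesis, and on the face $x_a=1$ by (i). Now apply (F2).
\end{proof}

The next lemma supplies all of our one-round certificates. Given a symmetric matrix $Y$ and affine functions $f,g$, write $\ip fg\ce f^\top Yg$. If $Y\in\widehat{\LS}_+(\FRAC(H))$, then $\ip vg\ge0$ and $\ip{1-v}g\ge0$ whenever $v$ is a vertex and $g\ge0$ on $\FRAC(H)$. In particular, $\ip uv=0$ for every edge $uv$.

\begin{lemma}\label{lemOne}
Let $p_1,\ldots,p_4$ be distinct vertices of a graph $H$, let $\sigma\ce1-\sum_ip_i$, and let $I\subseteq[4]$. For each $i\in I$, suppose that either
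\begin{itemize}
\item $\eta_i=1-h_i-q_i$ for a path $p_ih_iq_i$ such that $q_i$ is adjacent to every $p_j$, $j\ne i$, that is not adjacent to $p_i$; or
\item $\eta_i=0$ and $p_i$ is adjacent to the other three vertices $p_j$.
\end{itemize}
Let $c_1,\ldots,c_4\ge0$ vanish outside $I$, let $c\ce\sum_ic_i$, and let $m_i\ge c_i(2+c)$ for $i\in I$. Given $Y\in\widehat{\LS}_+(\FRAC(H))$, put $\pi_{ij}\ce\ip{p_i}{p_j}\ge0$ and $\pi_i\ce\max_{j\ne i}\pi_{ij}$. Then
\begin{equation}\label{eqOne}
\Big\langle1,\sigma+\sum_{i\in I}m_i\eta_i\Big\rangle\ge\sum_{i\in I}(m_i-c_ic)\pi_i-2\sum_{i<j}(1-c_i-c_j)\pi_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i\in I$ and $j\ne i$. Both $\ip{p_i}{\eta_i}$ and $\ip{p_j}{\eta_i}$ are at least $\pi_{ij}$. This is clear if $p_ip_j$ is an edge, as then $\pi_{ij}=0$. Otherwise it follows from
\[
\ip{p_i}{\eta_i}-\pi_{ij}=\ip{p_i}{1-q_i-p_j},\qquad
\ip{p_j}{\eta_i}-\pi_{ij}=\ip{p_j}{1-h_i-p_i}.
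\]
Put $E_i\ce\ip1{\eta_i}=\ip{\eta_i}{\eta_i}$. Then $E_i\ge\ip{p_i}{\eta_i}\ge\pi_i$, and
\[
\ip\sigma{\eta_i}\le E_i-\pi_i-\sum_{j\ne i}\pi_{ij},\qquad
\ip\sigma\sigma=\ip1\sigma+2\sum_{i<j}\pi_{ij}.
\]
For $\eta\ce\sum_{i\in I}c_i\eta_i$, the Cauchy--Schwarz inequality gives $\ip\eta\eta\le c\sum_{i\in I}c_iE_i$. Expanding $\ip{\sigma+\eta}{\sigma+\eta}\ge0$, we obtain
\[
\ip1\sigma\ge-\sum_{i\in I}c_i(2+c)E_i+2\sum_{i\in I}c_i\pi_i-2\sum_{i<j}(1-c_i-c_j)\pi_{ij}.
\]
Add $\sum_{i\in I}m_iE_i$ to both sides. Each $E_i$ on the right now has a nonnegative coefficient, so it may be replaced by $\pi_i$.
\end{proof}

\begin{proposition}\label{propUpper}
Let $G\in\K_{n,d}$ with $d<n$. If $G$ has a weak clique of size four that is not a square, then $r_+(s)\le n-3$.
\end{proposition}

\begin{proof}
For a weak clique $K=\set{1,2,3,4}$ with representatives $p_i$, let $N$ be the graph on $K$ in which $ij$ is an edge when $p_ip_j\notin E(G)$. We first show that $r_+(s_K)\le1$ if the edges of $N$ lie in a star, a path or a triangle.

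By~\eqref{eqRep}, Lemma~\ref{lemOne} applies to $G_K$ with $I=[4]$, where $\eta_i=1-h_i-q_i$ for stretched $i$ and $\eta_i=0$ otherwise. Take all $m_i=1$, so that the left side of~\eqref{eqOne} is $\ip1{s_K}$. Each of the following choices satisfies $c_i(2+c)\le1$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l}
E(N)\subseteq&(c_1,\ldots,c_4)&\text{right side of~\eqref{eqOne}}\\\hline
\set{12,13,14}&(\frac25,0,0,0)&\frac{21}{25}\pi_1+\pi_2+\pi_3+\pi_4-\frac65(\pi_{12}+\pi_{13}+\pi_{14})\\
\set{12,13,24}&(\frac13,\frac13,0,0)&\frac79(\pi_1+\pi_2)+\pi_3+\pi_4-\frac23\pi_{12}-\frac43(\pi_{13}+\pi_{24})\\
\set{12,13,23}&(\frac13,\frac13,\frac13,0)&\frac23(\pi_1+\pi_2+\pi_3)+\pi_4-\frac23(\pi_{12}+\pi_{13}+\pi_{23})
\end{array}
\]
All three expressions are nonnegative, because $0\le\pi_{ij}\le\min\set{\pi_i,\pi_j}$.

By Lemma~\ref{lemBranch}(ii), it now suffices to find a weak clique and representatives of one of these three kinds. Start with a weak clique $K$ that is not a square. If $N$ is a forest, then it lies in a star or a path.

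Suppose that $N$ contains a triangle, say on $1,2,3$. By~\eqref{eqRep}, these indices are stretched, and both wings of each see the other two. Take any unstretched vertex $u$. Then $\set{1,2,3,u}$ is a weak clique, with representatives adjacent to $u$, and the edges of its graph $N$ lie in a triangle.

In the remaining case $N$ is a $4$-cycle, say with edges $13,14,23,24$. By~\eqref{eqRep}, $G_K$ has all the required edges of a square. Since $K$ is not a square, there is a second edge between $V_1$ and $V_2$ or between $V_3$ and $V_4$. By symmetry, assume that $q_1$ sees $2$. Use $q_1$ as the representative of $1$. As $q_1,p_3,p_4$ are pairwise adjacent, the new graph $N$ lies in a star centered at $2$.
\end{proof}

\subsection{The other facets}

Recall the point $y=\chi_Z+\frac12\chi_U$.

\begin{proposition}\label{propOther}
Let $G\in\K_{\ell+2,\ell-1}$ with $\omega(G)\le3$. Every valid $g$ with $g(y)\ge0$ has $r_+(g)\le\ell-1$. Consequently, every facet of $\LS_+$-rank $\ell$ is a multiple of $s$.
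\end{proposition}

\begin{proof}
Lemma~\ref{lemBranch}(i) gives $r_+(s_J)\le\ell-1$ for $U\subseteq J\subsetneq[\ell+2]$. So the second assertion follows from the first and Lemma~\ref{lemFacets}. We prove the first by induction on $\ell$. If $\ell=1$, then $G$ is a triangle and $\FRAC(G)=\conv(\STAB(G)\cup\set y)$.

Let $\ell\ge2$. Every valid function is a nonnegative combination of facets. By Lemma~\ref{lemFacets}, we can write
\[
g=\lambda s+\sum_{U\subseteq J\subsetneq[\ell+2]}\lambda_Js_J+\sum_f\lambda_ff
\]
with nonnegative coefficients, where $f$ runs over facets with $f(y)\ge0$. Evaluating at $y$ gives $\lambda\le\sum_f2\lambda_ff(y)$. Hence $g$ is a nonnegative combination of these functions $s_J$ and of functions $f$ and $f+2f(y)s$. We may therefore assume that
\[
g=f\qquad\text{or}\qquad g=f+2f(y)s
\]
for a facet $f$ with $f(y)\ge0$. If $f=x_v$, then $f+2f(y)s$ is $x_v$, $x_v+s$ or $x_v+2s$. Thus, apart from the trivial case $g=x_v$, we have $g=\beta-w^\top x$ with $w\ge0$.

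The inequality $g\ge0$ holds on the face $x_v=1$ of $\LS_+^{\ell-2}(G)$ whenever $v$ is a hub, by the inductive hypothesis for $G\ominus v$. It also holds there whenever $v$ has degree at least three. Indeed, $G\ominus v$ then has at most $3\ell-4$ vertices, so the face is integral by Theorem~\ref{thmLT}. Unstretched vertices have degree at least three. If all wings do too, then (F3) finishes the proof.

Every wing has a neighbor in $U$, because the other wing of its index is not adjacent to all of $U$. So we may assume that some $V_i=\set{a,h,b}$ has a wing $b$ whose only neighbors are the hub $h$ and $u_1$. Then $a$ is adjacent to $h,u_2,u_3$.

Suppose that $w_b\le w_h$. On $\FRAC(G)$ we have $w_hx_h+w_bx_b\le w_h$. Hence, on the face $x_a=0$, the function $g$ is bounded below by the function obtained from it by setting $(x_a,x_h,x_b)=(0,1,0)$. The latter has $\LS_+$-rank at most $\ell-2$, by the inductive hypothesis for $G\ominus h$. The face $x_a=1$ was treated above, so (F2) applies.

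Suppose finally that $w_b>w_h$, and put $\eta\ce1-b-u_1$. The weight of $b$ also exceeds that of $h$ in $f$. If $f$ is not a multiple of $x_h$, then every stable set tight for $f$ contains $b$ or $u_1$; otherwise we could add $b$, remove $h$ if present, and violate $f\ge0$. In that case $f$ is a multiple of $\eta$. It therefore remains to treat $g=s+\eta$ and $g=2s+x_h$.

Let $K\ce U\cup\set i$. Apply Lemma~\ref{lemOne} to $G_K$ with $(p_1,p_2,p_3,p_4)=(h,a,u_2,u_3)$, $I=\set1$, the path $hbu_1$, $m_1=2$ and $c_1=\frac23$. Since $s_K+\eta=\sigma+2\eta$, we get
\[
\ip1{s_K+\eta}\ge\tfrac{14}9\pi_1-\tfrac23(\pi_{13}+\pi_{14})\ge0.
\]
Lemma~\ref{lemBranch}(ii) now gives $r_+(s+\eta)\le\ell-1$. Lastly,
\[
2s+x_h=(s+\eta)+\Big(\ell-1-\sum_{v\in V(G\ominus b)}x_v\Big).
\]
The second summand is valid, since $b$ can be added to any stable set of $G\ominus b$. Its $\LS_+$-rank is at most $\ell-1$ by Theorem~\ref{thmLT}.
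\end{proof}

\section{$\ell$-minimal stretched cliques and consequences}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thmChar}]
Theorems~\ref{thmLower} and~\ref{thmLT} give $(a)\Rightarrow(b)$, and Proposition~\ref{propUpper} gives $(b)\Rightarrow(d)$. The only representatives of a square are its wings $p_i$, which do not form a clique. So the indices of a $K_4$ form a weak clique that is not a square, and (d) implies $\omega(G)\le3$. Hence $(b)\Rightarrow(c)$. Proposition~\ref{propOther} gives $(c)\Rightarrow(b)$ and the final assertion.
\end{proof}

\begin{example}
Let $G\in\K_{5,2}$ with $\omega(G)\le3<\tw(G)$. Up to relabeling, there are nonadjacent wings $p_4,p_5$ whose neighbors in $U$ are $u_1,u_2$, and $p_4q_5,q_4p_5,q_4u_3,q_5u_3$ are edges. Each of $q_4,q_5$ has at most one neighbor in $\set{u_1,u_2}$, which leaves four cases up to symmetry. The edge $q_4q_5$ may be added in three of them without creating a $K_4$. So exactly seven $K_4$-free graphs in $\K_{5,2}$ fail to be $3$-minimal. This is the number suggested by the computations in~\cite{AT25}.
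\end{example}

\subsection{Squares are a true exception}

\begin{proposition}\label{propSquare}
There is a $5$-minimal graph $G\in\K_{7,4}$ with $\omega(G)=3$ and $\tw(G)=4$.
\end{proposition}

\begin{proof}
Start with a square $K=\set{1,2,3,4}$ that has none of the optional edges. Write $i'$ for the partner of $i$ in $\set{1,2}$ or $\set{3,4}$. Add a triangle $U$ of unstretched vertices. Join $p_1,q_2$ to $u_1$, join $q_1,p_2$ to $u_2,u_3$, join $p_3,q_4$ to $u_2$, and join $q_3,p_4$ to $u_1,u_3$.

In a weak clique containing $i$ and $i'$, their representatives are $p_i$ and $p_{i'}$, which have no common neighbor in $U$. No wing is adjacent to all of $U$, and no wing of $1$ or $2$ has two common neighbors in $U$ with a wing of $3$ or $4$. Hence $K$ is the only weak clique of size four. It follows that $\tw(G)=4$ and $\omega(G)=3$.

We first construct a vector in $\T_1(G_K)$. Put
\[
\sigma\ce1-\sum_ip_i,\qquad\eta_i\ce1-h_i-q_i,\qquad\theta_i\ce1-h_i-p_i=\eta_i+q_i-p_i.
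\]
The graph $G_K$ has eight maximum stable sets, namely $B_i$ and $(B_i\setminus\set{h_{i'}})\cup\set{q_{i'}}$ for $i\in K$. Their vectors are linearly independent, so $\sigma,\eta_1,\ldots,\eta_4$ is a basis of $L(G_K)^\perp$. Define a symmetric matrix $Y'$ through its bilinear form on the basis $1,p_i,q_i,\eta_i$:
\begin{gather*}
\ip11=-21,\qquad\ip1{p_i}=15,\qquad\ip1{\eta_i}=\ip{\eta_i}{\eta_i}=20,\qquad\ip{q_i}{q_{i'}}=-15,\\
\ip{\eta_i}{\eta_j}=16\quad(j\ne i),\qquad\ip{p_i}{p_j}=\ip{p_i}{\eta_j}=15\quad(j\ne i'),
\end{gather*}
with all other values zero. Then $Y'e_0=\diag(Y')$. We have $\ip\sigma\sigma=39$ and $\ip\sigma{\eta_i}=-25$. The Gram matrix of the $\eta_i$ is positive definite with row sums $68$, and $39>4\cdot25^2/68$. So $Y'$ is positive definite on $L(G_K)^\perp$, and~\eqref{eqPSD} holds.

We claim that $MY_{G_K}+Y'\in\widehat{\LS}_+(\FRAC(G_K))$ for large $M$. Let $\lambda$ be $v$ or $1-v$ for a vertex $v$, and let $g\ge0$ be a nonnegativity or edge inequality. We need $\ip\lambda g\ge0$ whenever $g$ vanishes on all maximum stable sets with $\lambda=1$. This holds for $g=\eta_i$, since $0\le\ip v{\eta_i}\le20$ for every $v$. By symmetry we may take $v\in V_1$. The table lists all other such $g$, with $j\in\set{3,4}$:
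\[
\begin{array}{c|l|l}
\lambda&g&\ip\lambda g\\\hline
p_1&h_1,\ p_2,\ q_j,\ p_j,\ 1-q_1-p_j,\ \theta_j,\ \text{edges at }p_1&0,0,0,15,0,0,0\\
1-p_1&p_1,\ \theta_2&0,5\\
q_1&h_1,\ p_j,\ q_j,\ 1-q_1-p_j,\ \theta_j,\ 1-p_1-p_2&0,0,0,0,0,0\\
1-h_1&h_1,\ p_j,\ q_j,\ 1-q_1-p_j,\ \theta_j,\ 1-p_1-p_2&0,15,0,5,1,5\\
1-q_1&p_1,\ q_1,\ \theta_1,\ \theta_2&15,0,5,20\\
h_1&p_1,\ q_1,\ \theta_1,\ \theta_2&0,0,0,4
\end{array}
\]
This proves the claim. Thus $z\ce Y'e_0$ lies in $\T_1(G_K)$, and it satisfies $\eta_i^\top z=20$ and $s_K^\top z=-1$.

Extend $z$ by zeros on $U$. We show by induction that $z\in\T_{|J|-3}(G_J)$ for $K\subseteq J\subseteq K\cup U$. Note that $L(G_K)\subseteq L(G_J)$ for these $J$. Suppose that $J$ contains a vertex $u\in U$. There are $i\in\set{1,2}$ and $j\in\set{3,4}$ such that $u$ is adjacent to neither $p_i$ nor $p_j$. Then $i$ and $j$ are not covered in $J$. Let $\mu(Z)=-141$, let $\mu=20$ on each of
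\[
Z\setminus\set{h_i,h_j},\qquad Z\setminus\set{h_{i'}},\qquad Z\setminus\set{h_{j'}},
\]
and let $\mu=0$ elsewhere. The functions $s_K,\eta_1,\ldots,\eta_4$ take the same values on $\sum_S\mu(S)\hat S$ and on $z$, so these vectors are congruent modulo $L(G_K)$.

Condition (i) of Lemma~\ref{lemLift}, with $k=|J|-4$, holds for indices in $U$ by the inductive hypothesis. It holds for indices in $K$ by Proposition~\ref{propZ}. For $g\in L(G_J)^\perp$, Lemma~\ref{lemSpan} gives $g(Z\setminus\set{h_i,h_j})=3g(Z)$. Hence
\[
\sum_S\mu(S)g(S)^2=39g(Z)^2+20g(Z\setminus\set{h_{i'}})^2+20g(Z\setminus\set{h_{j'}})^2,
\]
and (ii) holds as well. We conclude that $z\in\T_4(G)$. As $s^\top z=-1$, the $15$-vertex graph $G$ has $\LS_+$-rank $5$.
\end{proof}

\subsection{Enumeration and edge density}

Throughout this subsection, $m\ce\ell-1$ is the number of stretched indices, and $a_i,b_i$ are the wings of $i$.

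\begin{proof}[Proof of the lower bounds in Theorem~\ref{thmCount}]
Give $u_1,u_2,u_3$ the colors $1,2,3$. Give the two wings of each stretched index distinct colors, using the three pairs of colors as equally as possible. Join each wing to the unstretched vertices of the other colors. Between any two stretched indices, choose a nonempty set of edges that join differently colored wings and do not make the pair double.

If the two indices have the same pair of colors, there are two choices. Otherwise the available edges form a path with three edges, and there are five choices. Every resulting graph has $\tw=\omega=3$ by Lemma~\ref{lemOmega}, so it belongs to $\M_\ell$. Therefore
\[
|\M_\ell|\ge\frac{2^{m^2/6-O(m)}\,5^{m^2/3-O(m)}}{(3\ell)!}=50^{(1/6-o(1))\ell^2}.
\]

For the density, split the stretched indices into five nearly equal classes $A_t$, $t\in\mZ_5$, and put
\[
P_0=P_1=\set{u_1},\qquad P_2=\set{u_1,u_2},\qquad P_3=P_4=\set{u_2}.
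\]
For $i\in A_t$, join $a_i$ to $P_t$ and to both wings of every index in $A_{t+1}$. Join $b_i$ to $U\setminus P_t$ and to both wings of every index in $A_{t+2}$. For $i<j$ in the same class, add the edge $a_ib_j$. The graph has $(\frac9{10}+o(1))\ell^2$ edges, so its density is $\frac15+o(1)$. By Theorem~\ref{thmChar}, it remains to exclude a weak clique $J$ of size four.

The representative of $i\in J\cap A_t$ must be $a_i$ if $J$ meets $A_{t+1}$, and $b_i$ if $J$ meets $A_{t+2}$. So $J$ does not meet three consecutive classes. Two indices of $J$ in one class have representatives with different letters, so no class contains three. If $A_t$ contains two, then $J$ avoids $U\cup A_{t+1}\cup A_{t+2}$. By the same observation, the other two indices do not share a class. Then $J$ meets $A_{t+3},A_{t+4},A_t$, which is impossible. Hence the stretched indices of $J$ lie in distinct classes, and there are at most three of them.

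If there are three, they lie in $A_t,A_{t+1},A_{t+3}$ for some $t$, and their representatives have letters $a,b,b$. The fourth index must then lie in $P_t\setminus(P_{t+1}\cup P_{t+3})$, which is empty for every $t$. If there are two, their representatives have two common neighbors in $U$. They are therefore $b$-wings from $A_0,A_1$ or from $A_3,A_4$, whereas the first class must use its $a$-wing. If there is only one, its representative is adjacent to all of $U$, and there is no such wing.
\end{proof}

For the upper bounds, we first show that double pairs are rare.

\begin{lemma}\label{lemDouble}
Every $G\in\M_\ell$ has $O(\ell^{3/2})$ double pairs.
\end{lemma}

\begin{proof}
A $K_{2,3}$-free graph on $m$ vertices has $O(m^{3/2})$ edges~\cite{KST54}. So suppose that each of $1,2$ forms a double pair with each of $3,4,5$. In a double pair, both wings of each index see the other index. Thus $\set{1,2,i,j}$ is a weak clique for all distinct $i,j\in\set{3,4,5}$. By Theorem~\ref{thmChar} it is a square, and its partner pairs must be $\set{1,2}$ and $\set{i,j}$.

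In each of these squares, $p_1$ is the unique wing of $1$ that sees $2$, and $p_i$ is the unique wing of $i$ not adjacent to $p_1$. So the three squares name their wings consistently. Then $q_1,p_3,p_4,p_5$ form a $K_4$, a contradiction.
\end{proof}

We use two standard results. The \emph{removal lemma}~\cite{RS78,EFR86} states that, for fixed $r$, an $N$-vertex graph with $o(N^r)$ copies of $K_r$ can be made $K_r$-free by deleting $o(N^2)$ edges. The \emph{container theorem}~\cite{BMS15,ST15} gives a family of $2^{o(N^2)}$ graphs on $[N]$, each with $o(N^4)$ copies of $K_4$, such that every $K_4$-free graph on $[N]$ is a subgraph of one of them.

In a graph on the $2m$ wings with no edges $a_ib_i$, say that a wing \emph{points to} $j$ if it is adjacent to both $a_j$ and $b_j$. Draw an \emph{arc} $i\to j$ if some wing of $i$ points to $j$.

\begin{lemma}\label{lemClean}
Let $F$ be a $K_4$-free graph of this kind in which all but $o(m^2)$ pairs of indices are joined by an edge. By deleting $o(m^2)$ edges from $F$, one can ensure that
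\begin{itemize}
\item[(i)] no pair of indices is joined by four edges;
\item[(ii)] at most $\frac25m^2$ pairs of indices carry an arc;
\item[(iii)] there are at most $\frac23m^2$ arcs.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an edge $vw$. Since $F$ is $K_4$-free, no two indices to which both $v$ and $w$ point are joined by an edge. Hence there are $o(m)$ such indices. Form a tripartite graph on the indices and two copies of the wings, using the adjacency of $F$ between the two copies and the pointing relation between wings and indices. This graph has $o(m^3)$ triangles. Apply the removal lemma to it, and for each removed edge delete an edge of $F$ that gave rise to it. After these $o(m^2)$ deletions,
\begin{equation}\label{eqPoint}
\text{no two adjacent wings point to the same index.}
\end{equation}
By~\eqref{eqPoint}, there are no edges among the indices joined to a given index by four edges. So there are $o(m^2)$ pairs joined by four edges, and deleting their edges gives (i).

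Consider a set of indices in which every pair carries an arc. Suppose that a wing $v$ points to two of these indices, $j$ and $k$, where $j\to k$. The wing of $j$ that points to $k$ is adjacent to $v$, contrary to~\eqref{eqPoint}. So every out-degree within the set is at most two, and the set has at most five elements. Tur\'an's theorem now gives (ii).

For (iii) we use the symmetrization argument of Motzkin and Straus~\cite{MS65}. Let $\xi$ maximize $Q(\xi)\ce\sum_{i\to j}\xi_i\xi_j$ over probability vectors, and choose it with smallest support. Every pair in its support carries an arc, since otherwise we could move all the weight from one of the two indices to the other without decreasing $Q$. Thus out-degrees within the support are at most two. Order the entries so that $\xi_1\ge\xi_2\ge\cdots$, and let $t\ce\xi_1+\xi_2$. Then
\[
Q(\xi)\le\xi_1(\xi_2+\xi_3)+\xi_2(\xi_1+\xi_3)+(1-t)t\le\tfrac12t^2+2t(1-t)\le\tfrac23.
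\]
Comparing with the uniform vector gives (iii).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thmCount}]
Let $G\in\M_\ell$, and apply Lemma~\ref{lemClean} to the subgraph induced by its wings. A pair that is not double has at most two edges, and has two only if it carries an arc. Only $O(m)$ edges of $G$ meet a hub or an unstretched vertex. By Lemmas~\ref{lemDouble} and~\ref{lemClean}(ii),
\[
|E(G)|\le\tfrac12m^2+\tfrac25m^2+o(m^2),
\]
which proves the density bound.

By the container theorem and the removal lemma, there are $2^{o(m^2)}$ $K_4$-free graphs $F$ on the wings with the following property: for each $G\in\M_\ell$, one of them contains all but $o(m^2)$ of the edges of $G$ between wings. Delete any edges $a_ib_i$, and discard each $F$ that serves no $G$. The remaining graphs satisfy the hypothesis of Lemma~\ref{lemClean}, so we may assume that they satisfy its conclusions.

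Fix $F$. Call a pair of stretched indices \emph{exceptional} for $G$ if it is double or is joined by an edge outside $F$. There are $o(m^2)$ exceptional pairs. So there are $2^{o(m^2)}$ ways to choose them, their edges, and the edges meeting $U$.

Consider any other pair, and suppose that it carries $r$ arcs in $F$. Its edges in $G$ form a nonempty star in $F$. By Lemma~\ref{lemClean}(i), the number of such stars is at most $2$, $3$ or $5$ when $r$ is $0$, $1$ or $2$, respectively. In each case this is at most $2(5/2)^{r/2}$. Lemma~\ref{lemClean}(iii) now gives
\[
|\M_\ell|\le2^{o(m^2)}\,2^{m^2/2}\,(5/2)^{m^2/3}=50^{(1/6+o(1))\ell^2}.\qedhere
\]
\end{proof}

\subsection{Vertex-transitive graphs}

The next construction is due to Au and Tun\c{c}el~\cite{AT25} for odd $\ell$. For even $\ell$ it has double pairs, so Theorem~\ref{thmAT} does not apply.

\begin{proposition}\label{propVT}
For every $\ell\ge1$, some vertex-transitive graph on $4\ell+8$ vertices has $\LS_+$-rank at least $\ell$.
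\end{proposition}

\begin{proof}
Let $k\ce\ell+2$. Take disjoint $4$-cycles $i_0i_1i_2i_3$ for $i\in\mZ_k$. Add the edges $i_0j_2$ and $i_1j_3$ whenever $j-i\in\set{1,\ldots,\lfloor k/2\rfloor}$. The maps $i_t\mapsto(i+1)_t$ and $i_t\mapsto(-i)_{3-t}$ are automorphisms, as is the permutation $(0\,1)(2\,3)$ of the subscripts. Together they act transitively.

Deleting the vertices $i_3$ leaves a graph in $\K_{k,k}$ with hubs $i_1$. Four indices divide the cycle $\mZ_k$ into four gaps of positive length. An index is covered in this set of four only if one of its two adjacent gaps has length at least $k/2$. At most one gap is that long, so $\tw\le3$. Theorem~\ref{thmLower} and (F1) give $\LS_+$-rank at least $k-2$.
\end{proof}

\section{Future research directions}\label{sec5}

Our results do not characterize all $\ell$-minimal graphs, and two cases remain open among stretched cliques.

\begin{problem}
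Which graphs in $\K_{\ell+2,\ell-1}$ that contain a square and satisfy condition (d) of Theorem~\ref{thmChar} are $\ell$-minimal?
\end{problem}

The proof of Proposition~\ref{propSquare} uses that there is only one square, and that adding any further index leaves two of its indices uncovered. We do not know how far these assumptions can be relaxed.

\begin{problem}
Is every $\ell$-minimal graph in $\K_{\ell+2,\ell-1}$ free of $K_4$?
\end{problem}

By Proposition~\ref{propUpper}, a counterexample would owe its rank to a facet other than the rank inequality. For general $\ell$-minimal graphs, small clique number is not necessary~\cite{AT26}.

\begin{problem}
Do the two asymptotic formulas of Theorem~\ref{thmCount} hold for the class of all $\ell$-minimal graphs?
\end{problem}

\end{document}
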